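\documentclass[a4paper,11pt]{article}
\usepackage[margin=0.8in]{geometry}
\usepackage{amssymb,mathtools,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Rea}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\teps}{\tilde{\varepsilon}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The sharp error term in the density version of\\ Brouwer's Laplacian inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
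\maketitle

\begin{abstract}
For a graph $G=(V,E)$, let $\eps_k(G)$ be the sum of its $k$ largest Laplacian eigenvalues minus $|E|$, and let $e_k(G)$ be the largest number of edges spanned by $k$ vertices. Lew proved that $\eps_k(G)\le e_k(G)+(4k-2)\sqrt{k}$. We prove that
\[
    \eps_k(G)\le e_k(G)+2^{-5/3}k^{4/3}+2k,
\]
and that both the exponent $4/3$ and the constant $2^{-5/3}$ are best possible. The same asymptotics answer a problem of Lew on a diagonal perturbation of the additive compound of the Laplacian. For $K_{r+1}$-free graphs, we reduce the error term in Lew's Tur\'an-type bound to $(2-1/r)k$, which is optimal up to a factor smaller than two. We also show that the conjectured bound $\eps_k(G)\le\ex(k+1;H)$ for $H$-free graphs fails for every $H$ of minimum degree at least two, but holds asymptotically whenever $H$ contains a cycle.
\end{abstract}
{\small\textbf{\textit{Keywords:}} Laplacian, sum of eigenvalues, Brouwer's conjecture, additive compound, Tur\'an number}

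\section{Introduction}

Let $G=(V,E)$ be a finite simple graph with adjacency matrix $A(G)$. Its \emph{Laplacian} $L(G)$ is the diagonal matrix of degrees minus $A(G)$. We list the eigenvalues of a symmetric matrix $M$ as $\lambda_1(M)\ge\lambda_2(M)\ge\cdots$, and write $E_G(U)$ for the set of edges with both ends in $U\subset V$. For $1\le k\le |V|$, put
\[
    \eps_k(G)=\sum_{i=1}^k\lambda_i(L(G))-|E|,\qquad e_k(G)=\max_{U\subset V,\,|U|=k}|E_G(U)|.
\]

Brouwer conjectured that $\eps_k(G)\le\binom{k+1}{2}$ for all graphs \cite{BH,HMT}. Kothari and Tudose \cite{KT} recently deduced this from the Grone--Merris--Bai theorem \cite{Bai}. Since then, the equality cases have been determined \cite{CCYZ}, refinements in terms of the matching and covering numbers have been proved \cite{HQ,LY}, and Yuan and Zhang \cite{YZ} have established the analogue for the signless Laplacian.

Shortly before the conjecture was settled, Lew obtained a bound in which the main term depends on how dense the $k$-vertex subgraphs of $G$ are.

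\begin{theorem}[Lew {\cite[Theorem 1.2]{Lew}}]\label{thm:lew}
For every graph $G=(V,E)$ and $1\le k\le|V|$, we have $\eps_k(G)\le e_k(G)+(4k-2)\sqrt{k}$.
\end{theorem}

Theorem \ref{thm:lew} is stronger than Brouwer's inequality unless $G$ has an almost complete $k$-vertex subgraph, and we know of no later improvement of its error term. Our main result determines the best possible error term asymptotically.

\begin{theorem}\label{thm:upper}
For every graph $G=(V,E)$ and $1\le k\le|V|$,
\[
    \eps_k(G)\le e_k(G)+2^{-5/3}k^{4/3}+2k.
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
For every $\eta>0$ and every sufficiently large $k$, there is a graph $G$ with at least $k$ vertices such that
\[
    \eps_k(G)\ge e_k(G)+(2^{-5/3}-\eta)k^{4/3}.
\]
\end{theorem}

Theorem \ref{thm:upper} improves on Theorem \ref{thm:lew} for all $k\ge2$. It improves on Brouwer's inequality whenever $e_k(G)<\binom k2-2^{-5/3}k^{4/3}-k$. Since $\binom{k+1}{2}=\binom k2+k$, one might hope to strengthen Brouwer's inequality to $\eps_k(G)\le e_k(G)+k$. Theorem \ref{thm:lower} shows that this is false, even with $O(k)$ in place of $k$.

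Lew's proof uses the matrix $M_k(G)=L(G)^{[k]}-D_k(G)$, indexed by the $k$-subsets $\sigma$ of $V$. Here $L(G)^{[k]}$ is the $k$-th additive compound of $L(G)$ (see Section \ref{sec:compounds}), and $D_k(G)$ is diagonal with entries $|E_G(\sigma)|$. He defined the \emph{$M_k$-excess} $\teps_k(G)=\lambda_1(M_k(G))-|E|$, and proved
\begin{equation}\label{eq:lew}
    \eps_k(G)-e_k(G)\le\teps_k(G)\le(4k-2)\sqrt k
\end{equation}
\cite[Lemma 4.2 and Proposition 5.4]{Lew}. He asked for the optimal upper bound on $\teps_k(G)$ in terms of $k$ \cite[Problem 7.2]{Lew}. We answer this asymptotically.

\begin{theorem}\label{thm:Mk}
Let $f(k)$ be the supremum of $\teps_k(G)$ over all graphs with at least $k$ vertices. Then,
\[
    (2^{-5/3}-o(1))k^{4/3}\le f(k)\le 2^{-5/3}k^{4/3}+O(k^{11/9}).
\]
\end{theorem}

The error term in Theorem \ref{thm:upper} can be lowered further for sparse graphs and for graphs without large cliques.

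\begin{theorem}\label{thm:sparse}
For every graph $G=(V,E)$ and $1\le k\le|V|$,
\[
    \eps_k(G)\le e_k(G)+\tfrac34\left(k^2e_k(G)\right)^{1/3}+2k.
\]
\end{theorem}

\begin{theorem}\label{thm:turan}
Let $r\ge2$. For every $K_{r+1}$-free graph $G=(V,E)$ and $1\le k\le|V|$,
\[
    \eps_k(G)\le\left(1-\frac1r\right)\frac{k^2}{2}+\left(2-\frac1r\right)k.
\]
\end{theorem}

The previous error term in Theorem \ref{thm:turan} was $(4k-2)\sqrt k$ \cite[Theorem 1.5]{Lew}. Let $\ex(k;H)$ denote the largest number of edges in an $H$-free graph on $k$ vertices. Lew conjectured that $\eps_k(G)\le\ex(k+1;H)$ for every $H$-free graph $G$ \cite[Conjecture 7.1]{Lew}. If $H$ contains a cycle, then $\ex(k;H)/k\to\infty$, so Theorem \ref{thm:sparse} gives $\eps_k(G)\le(1+o(1))\ex(k;H)$. The exact conjecture, however, is false.

\begin{proposition}\label{prop:counter}
Let $H$ have minimum degree at least $2$, let $k\ge|V(H)|-1$, and let $\eta>0$. Then, there is an $H$-free graph $G$ with
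\[
    \eps_k(G)\ge\ex(k;H)+k-\eta\ge\ex(k+1;H)+1-\eta.
\]
\end{proposition}

In particular, for fixed $r$, the coefficient $2-1/r$ in Theorem \ref{thm:turan} cannot be replaced by a number smaller than $1$.

As in \cite{KT}, our upper bounds start by expressing $\eps_k(G)$ through the entries of a spectral projection. We then bound each edge's contribution by a quadratic in the corresponding entry. Yuan and Zhang \cite[Section 2.2]{YZ} complete squares pair by pair in this manner, and the weights in \eqref{eq:w} below appear in their work. The new point is a choice of quadratics that compares $\eps_k(G)$ with $e_k(G)$ and loses nothing asymptotically. We use neither Brouwer's inequality nor the Grone--Merris--Bai theorem.

Section \ref{sec:prelim} collects the tools we need. Theorems \ref{thm:upper} and \ref{thm:sparse} are proved in Section \ref{sec:upper}, Theorem \ref{thm:lower} in Section \ref{sec:lower}, and Theorem \ref{thm:Mk} in Section \ref{sec:Mk}. Section \ref{sec:turan} contains the proofs of Theorem \ref{thm:turan} and Proposition \ref{prop:counter}, and Section \ref{sec:concluding} discusses what remains open.

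\section{Preliminaries}\label{sec:prelim}

We fix a linear order on $V$. We write $x_+=\max\{x,0\}$, and $\one_U$ for the indicator vector of $U$. For symmetric matrices, $\langle M,M'\rangle=\tr(MM')$ and $\|M\|_F^2=\langle M,M\rangle$. For $p\in\Rea^V$, we put $p(U)=\sum_{u\in U}p_u$.

\subsection{Eigenvalue sums and projections}

Let $\cP_k$ be the set of real symmetric $V\times V$ matrices with trace $k$ and all eigenvalues in $[0,1]$.

\begin{lemma}[Fan \cite{Fan}]\label{lem:fan}
Every symmetric $M\in\Rea^{V\times V}$ satisfies $\sum_{i=1}^k\lambda_i(M)=\max_{P\in\cP_k}\langle M,P\rangle$.
\end{lemma}

Given $P\in\cP_k$, we always write $p_u=P_{uu}$ and $q_u=1-p_u$. Thus $p\in[0,1]^V$ and $p(V)=k$. Since $p_u+p_v-1=p_up_v-q_uq_v$, Lemma \ref{lem:fan} gives
\begin{equation}\label{eq:basic}
    \eps_k(G)=\max_{P\in\cP_k}\ \sum_{uv\in E}\left(p_up_v-2P_{uv}-q_uq_v\right).
\end{equation}
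As $P-P^2$ is positive semi-definite, we have $\sum_{v\ne u}P_{uv}^2\le p_uq_u$ for every $u$. In particular, $P_{uv}=0$ whenever $u\neq v$ and $q_uq_v=0$. Set $w_{uv}=0$ for such pairs. For the other pairs, define $w_{uv}$ by the first formula below. Summing row by row gives the second:
\begin{equation}\label{eq:w}
    w_{uv}=P_{uv}^2\left(\frac1{q_u}+\frac1{q_v}\right),\qquad\qquad \sum_{u<v}w_{uv}\le p(V)=k.
\end{equation}

The next lemma is an instance of pipage rounding \cite{AS}.

\begin{lemma}\label{lem:round}
If $p\in[0,1]^V$ and $p(V)=k$, then $\sum_{uv\in E}p_up_v\le e_k(G)+k/2$.
\end{lemma}
\begin{proof}
Let $F(p)=\sum_{uv\in E}p_up_v-\frac12\sum_up_u(1-p_u)$. Among the admissible vectors maximizing $F$, choose one with the fewest non-integral coordinates. If it has one such coordinate, then it has two, say $u$ and $v$. The second derivative of $F$ in the direction $\one_{\{u\}}-\one_{\{v\}}$ is $2-2A(G)_{uv}\ge0$. So we can move along this line, without decreasing $F$, until $p_u$ or $p_v$ is integral, which is a contradiction. Hence $\max F=e_k(G)$. The claim follows from $\sum_up_u(1-p_u)\le k$.
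\end{proof}

\subsection{Additive compounds}\label{sec:compounds}

For $M\in\Rea^{V\times V}$, the matrix $M^{[k]}$ is indexed by the $k$-subsets of $V$, and has diagonal entries $\sum_{u\in\sigma}M_{uu}$. If $\sigma\setminus\tau=\{u\}$ and $\tau\setminus\sigma=\{v\}$, then its $(\sigma,\tau)$ entry is $\sign(\sigma,\tau)M_{uv}$, where $\sign(\sigma,\tau)$ is $-1$ raised to the number of elements of $\sigma\cap\tau$ lying between $u$ and $v$. All other entries vanish.

\begin{lemma}[See {\cite[Theorem 2.1]{Fiedler}}]\label{lem:compound}
For symmetric $M$, the eigenvalues of $M^{[k]}$ are the sums $\lambda_{i_1}(M)+\cdots+\lambda_{i_k}(M)$ with $i_1<\cdots<i_k$.
\end{lemma}

\subsection{Concentration inequalities}

We use two standard estimates (see \cite[Chapter 2]{JLR}). By \emph{Chernoff's bound}, a binomial variable with mean $\mu$ exceeds $2\mu$ with probability at most $e^{-\mu/3}$. By \emph{McDiarmid's inequality}, if $Z$ is a function of independent variables, and changing the $i$-th of them changes $Z$ by at most $c_i$, then $\Pr[Z\ge\Ex Z+y]\le\exp(-2y^2/\sum_ic_i^2)$ for all $y>0$.

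\section{The upper bounds}\label{sec:upper}

We begin with an estimate for a linear form in the off-diagonal entries of $P$.

\begin{lemma}\label{lem:linear}
Let $P\in\cP_k$ and $c\ge1$, and let $b_{uv}=(1-cq_u-cq_v)_+$. Then, $-\sum_{u<v}b_{uv}P_{uv}\le k/2$.
\end{lemma}
\begin{proof}
Let $y_u=cq_u$ and $S_t=\{u:\,y_u<t\}$. Then $b_{uv}$ is the measure of the set of $t\in[0,1]$ for which $u\in S_t$ and $v\in S_{1-t}$. Using the symmetry $t\leftrightarrow1-t$, we get
\[
    -\sum_{u<v}b_{uv}P_{uv}=\int_0^{1/2}\left(p(S_t)-\one_{S_t}^TP\one_{S_{1-t}}\right)dt.
\]
For any vectors $x,z$, we have $-4x^TPz=(x-z)^TP(x-z)-(x+z)^TP(x+z)\le\|x-z\|^2$. So the integrand is at most $p(S_t)+\frac14|S_{1-t}\setminus S_t|$.

We integrate this bound vertex by vertex, noting that $p_u\ge1-y_u$. If $y_u\le1/2$, then $p_u\ge1/2$, and $u$ contributes $p_u(1/2-y_u)+y_u/4\le p_u/2$. If $y_u>1/2$, then $u$ contributes $(1-y_u)_+/4\le p_u/4$. The total is at most $k/2$.
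\end{proof}

The following is our key inequality. The parameter $\alpha$ will be needed only in Section \ref{sec:Mk}.

\begin{proposition}\label{prop:key}
For every $P\in\cP_k$ and $0<\alpha\le1$,
\[
    \sum_{u<v}\left(-2P_{uv}-\alpha q_uq_v\right)_+\le\frac1\alpha\left(2^{-5/3}k^{4/3}+\frac32k\right).
\]
\end{proposition}
\begin{proof}
Let $c=1+(k/108)^{1/3}$, let $b_{uv}$ be as in Lemma \ref{lem:linear}, and let $S=\{u:\,cq_u<1\}$. We claim that, for all $u\ne v$,
\begin{equation}\label{eq:pair}
    \left(-2P_{uv}-\alpha q_uq_v\right)_+\le\frac c\alpha w_{uv}-b_{uv}P_{uv}+\frac{\one_S(u)\one_S(v)}{108c^2}.
\end{equation}
This is clear if $q_uq_v=0$. Otherwise, put $x=-P_{uv}$, $b=b_{uv}$, $y=c(q_u+q_v)$ and $a=\frac c\alpha\left(\frac1{q_u}+\frac1{q_v}\right)$. Then $a\cdot\alpha q_uq_v=y\ge1-b$. Since $az^2\ge2z-1/a$ for all real $z$,
\[
    ax^2+bx+\frac{b^2}{4a}=a\left(x+\frac b{2a}\right)^2\ge2x-\frac{1-b}{a}\ge2x-\alpha q_uq_v.
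\]
The left-hand side is also non-negative, and $ax^2=\frac c\alpha w_{uv}$. Moreover, $b=0$ unless $u,v\in S$. Finally, $a\ge4c/(q_u+q_v)=4c^2/y$, so
\[
    \frac{b^2}{4a}\le\frac{y(1-y)_+^2}{16c^2}\le\frac{4/27}{16c^2}=\frac1{108c^2}.
\]
This proves \eqref{eq:pair}.

Every $u\in S$ has $p_u>1-1/c$, so $|S|/c\le k/(c-1)$. Summing \eqref{eq:pair} over all pairs, and using \eqref{eq:w} and Lemma \ref{lem:linear}, we bound the sum in the statement by
\[
    \frac{ck}{\alpha}+\frac k2+\frac{k^2}{216(c-1)^2}\le\frac1\alpha\left(\frac32k+\frac32\cdot108^{-1/3}k^{4/3}\right).
\]
It remains to note that $\frac32\cdot108^{-1/3}=2^{-5/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
In \eqref{eq:basic}, bound the sum of the terms $p_up_v$ by Lemma \ref{lem:round}, and the rest by Proposition \ref{prop:key} with $\alpha=1$.
\end{proof}

For sparse graphs, we use a different quadratic.

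\begin{lemma}\label{lem:eta}
For every $P\in\cP_k$, $0<\eta\le1/2$ and $u\ne v$,
\[
    -2P_{uv}-q_uq_v\le\eta^2p_up_v+\frac{w_{uv}}{4\eta(1-\eta)}.
\]
\end{lemma}
\begin{proof}
We may assume that $q_uq_v>0$. Let $y=q_uq_v+\eta^2p_up_v$ and $z=q_u+q_v$. Since $p_up_v\ge(1-z)_+$ and $1/q_u+1/q_v\ge4/z$,
\[
    y\left(\frac1{q_u}+\frac1{q_v}\right)\ge z+\frac{4\eta^2(1-z)}{z}\ge4\eta(1-\eta).
\]
Now use $-2P_{uv}-y\le P_{uv}^2/y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
Write $e=e_k(G)$. By \eqref{eq:basic}, \eqref{eq:w}, and Lemmas \ref{lem:round} and \ref{lem:eta}, for all $0<\eta\le1/2$,
\[
    \eps_k(G)\le(1+\eta^2)\left(e+\frac k2\right)+\frac k{4\eta}+\frac{k}{4(1-\eta)}\le e+\eta^2e+\frac k{4\eta}+\frac98k.
\]
If $e\ge k$, take $\eta=\frac12(k/e)^{1/3}$. Otherwise, take $\eta=1/2$ and use $e\le(k^2e)^{1/3}$.
\end{proof}

\section{The lower bound}\label{sec:lower}

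If $G$ is a regular graph on $n=k+d$ vertices, then $\eps_k(G)-e_k(G)=\sum_{i=1}^d\lambda_i(A(G))-e_d(G)$. The eigenvalue sum can have order $n\sqrt d$ (see Mohar \cite{Mohar}), while $e_d(G)<d^2/2$. This suggests taking $d$ of order $n^{2/3}$. To reach the constant $2^{-5/3}$, we construct a nearly regular graph of density about $1/3$, with $d^3\sim n^2/2$. Its $d$ largest adjacency eigenvalues sum to about $2d^2/3$, and no $d$ of its vertices span much more than $d^2/6$ edges.

The construction has two layers. The first uses quadratic phases, as in the mutually unbiased bases of Wootters and Fields \cite{WF}. The second places vectors along the lines of a projective plane, as in the Steiner frames of Fickus, Mixon and Tremain \cite{FMT}, but chooses them at random.

\subsection{A graph from Hermitian forms}

\begin{lemma}\label{lem:inner}
Let $s\ge3$ be a power of $3$. There are a graph $\Gamma$ on a finite set $\Omega$, and unit vectors $\phi_a\in\Rea^{2s^4}$ for $a\in\Omega$, with the following properties. Expectations are over independent uniform $a,b\in\Omega$.
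\begin{enumerate}
\item[(i)] $\Ex\phi_a=0$ and $\Ex\phi_a\phi_a^T=I/(2s^4)$.
\item[(ii)] $\Gamma$ is regular of degree $\rho|\Omega|$, where $\frac13(1-1/s)\le\rho\le\frac13$, and $\phi_a^T\phi_b=s^{-2}$ for all adjacent $a,b$.
\item[(iii)] If $g:\Omega\to[0,1]$ has mean $\mu\le s^{-2}$, then $\Ex[g(a)g(b)A(\Gamma)_{ab}]\le\mu^2/3+2s^{-5/2}\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\K=\F_{s^2}$, with conjugation $\bar z=z^s$, and let $x^*$ denote the conjugate transpose of $x$. Fix a non-trivial additive character $\chi$ of $\F_s$. It takes each cube root of unity equally often. Let $\Omega$ be the additive group of triples $(B,\xi,c)$, where $B$ is a $2\times2$ Hermitian matrix over $\K$, $\xi\in\K^2$ and $c\in\F_s$. Define $\phi_{(B,\xi,c)}:\K^2\to\mathbb C$ by
\[
    \phi_{(B,\xi,c)}(x)=s^{-2}\chi(x^*Bx+\xi^*x+x^*\xi+c).
\]
Write $(y,z)=\sum_xy(x)\overline{z(x)}$, and identify the space of such functions with $\Rea^{2s^4}$, with dot product $\re(y,z)$. For fixed $B$ and $c$, the vectors $\phi_{(B,\xi,c)}$ form an orthonormal basis over $\mathbb C$, by orthogonality of characters.

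\emph{Proof of (i).} Averaging over $c$ gives $\Ex\phi_a=0$, and $\Ex(\phi_a,z)^2=0$ for every $z$. Averaging over $\xi$ gives $\Ex|(\phi_a,z)|^2=s^{-4}\|z\|^2$. Hence $\Ex(\re(\phi_a,z))^2=\|z\|^2/(2s^4)$.

\emph{Proof of (ii).} The norm $z\mapsto z\bar z$ is an $(s+1)$-to-one map from $\K^\times$ onto $\F_s^\times$. So $\sum_{z\in\K}\chi(hz\bar z)=-s$ for all $h\in\F_s^\times$. Every Hermitian form has an orthogonal basis, and therefore $\sum_x\chi(x^*Bx)=s^2$ for invertible $B$. Completing the square, we find that if $a-b=(B,\xi,c)$ with $B$ invertible, then
\[
    (\phi_a,\phi_b)=s^{-2}\chi(c-\xi^*B^{-1}\xi).
\]
Join $a$ and $b$ in $\Gamma$ if $B$ is invertible and $\chi(c-\xi^*B^{-1}\xi)=1$. This relation is symmetric. Among the $s^4$ Hermitian matrices, exactly $(2s-1)+(s^2-1)(s-1)\le s^3$ are singular, and (ii) follows.

\emph{Proof of (iii).} Let $z$ be a unit vector. Averaging over $B$ and $\xi$,
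\[
    \Ex|(\phi_a,z)|^4=s^{-8}\sum\overline{z(x_1)z(x_2)}\,z(x_3)z(x_4),
\]
where the sum is over the quadruples with $x_1+x_2=x_3+x_4$ and $x_1^*Bx_1+x_2^*Bx_2=x_3^*Bx_3+x_4^*Bx_4$ for all Hermitian $B$. Write $x_1,x_2=x_0\pm\zeta$ and $x_3,x_4=x_0\pm\zeta'$. The second condition says that $\zeta\zeta^*=\zeta'\zeta'^*$, so $\zeta'=\lambda\zeta$ for some $\lambda$ with $\lambda\bar\lambda=1$. Thus each of the pairs $(x_1,x_2)$ and $(x_3,x_4)$ extends to at most $s+1$ quadruples. Bounding each summand by $\frac12|z(x_1)z(x_2)|^2+\frac12|z(x_3)z(x_4)|^2$, we obtain $\Ex|(\phi_a,z)|^4\le(s+1)s^{-8}\le2s^{-7}$.

Let $y=\Ex[g(a)\phi_a]$. By H\"older's inequality, $|(y,z)|\le\mu^{3/4}(2s^{-7})^{1/4}$ for every unit vector $z$. As $\mu\le s^{-2}$, this gives $\|y\|^2\le\sqrt2\,s^{-9/2}\mu$. Let $y_B$ be the average of $g(a)\phi_a$ over the triples $a$ with first coordinate $B$. Then $y=\Ex_By_B$, and $\Ex_B\|y_B\|^2\le s^{-4}\Ex g^2\le s^{-4}\mu$ by orthonormality and convexity.

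If the first coordinates of $a$ and $b$ have an invertible difference, then $A(\Gamma)_{ab}=\frac13+\frac23s^2\re(\phi_a,\phi_b)$. Otherwise, $A(\Gamma)_{ab}=0$. For each $B$, the difference $B-B'$ is singular for at most a $1/s$ fraction of the matrices $B'$. Using $|(y_B,y_{B'})|\le\frac12(\|y_B\|^2+\|y_{B'}\|^2)$ for those pairs, we conclude that
\[
    \Ex[g(a)g(b)A(\Gamma)_{ab}]\le\frac{\mu^2}3+\frac23s^2\left(\|y\|^2+\frac1s\Ex_B\|y_B\|^2\right)\le\frac{\mu^2}3+2s^{-5/2}\mu.\qedhere
\]
\end{proof}

\subsection{A random graph over a projective plane}

Fix $s$, and let $\Gamma,\Omega,\rho$ be as in Lemma \ref{lem:inner}. In this subsection $k\to\infty$, and implicit constants may depend on $s$. By the prime number theorem, there is a prime $t\sim(k/(4s^6))^{1/3}$. Let $N=t^2+t+1$, $d=2s^4N$ and $n=k+d$. Then,
\begin{equation}\label{eq:params}
    d\sim2s^4t^2,\qquad n\sim4s^6t^3,\qquad d^2\sim2^{-2/3}k^{4/3}.
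\end{equation}

We define a random graph $G=(V,E)$ on $n$ vertices. Each vertex $v$ chooses a line $\ell_v$ of the projective plane over $\F_t$, and a label $a_{v,x}\in\Omega$ for each point $x\in\ell_v$. All choices are uniform and independent. Two vertices $u,v$ are adjacent if $\ell_u\ne\ell_v$, and $a_{u,x}$ is adjacent to $a_{v,x}$ in $\Gamma$, where $x$ is the common point of the two lines. We then say that the edge $uv$ \emph{arises at} $x$.

\begin{lemma}\label{lem:sparse}
With probability $1-o(1)$, we have $e_d(G)\le(1/6+11s^{-1/2})d^2$.
\end{lemma}
\begin{proof}
Let $m_1=2n/N=O(t)$ and $m_2=2n(t+1)/N$. For large $k$, we have $s^2d\le m_2\le5s^2d$. By Chernoff's bound, the following hold with probability $1-o(1)$.
\begin{enumerate}
\item[(a)] Each line is chosen by at most $m_1$ vertices.
\item[(b)] For each point $x$ and each $a\in\Omega$, at most $m_2/|\Omega|$ vertices $v$ have $x\in\ell_v$ and $a_{v,x}=a$.
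\end{enumerate}
For a set $W$ of $d$ vertices, let $W_x=\{v\in W:\,x\in\ell_v\}$, and let $\pi_x$ be the number of unordered pairs in $W_x$ with distinct lines. Then $\sum_x\pi_x\le d^2/2$. Under (a), we have $|W_x|^2\le2\pi_x+m_1|W_x|$, and so $\sum_x|W_x|^2\le d^2+m_1d(t+1)=O(t^4)$. Call $x$ \emph{light} if $|W_x|\le t^{7/4}$, and \emph{heavy} otherwise.

Condition on any choice of lines satisfying (a). Let $Z_W$ count the edges inside $W$ that arise at light points, so that $\Ex Z_W=\rho\sum_{x\text{ light}}\pi_x$. It depends only on the labels $a_{v,x}$ with $x$ light and $v\in W_x$. Changing such a label changes $Z_W$ by at most $|W_x|$, and $\sum_{x\text{ light}}|W_x|^3=O(t^{23/4})$. By McDiarmid's inequality,
\[
    \Pr\left[Z_W\ge\Ex Z_W+t^{63/16}\right]\le\exp(-c\,t^{17/8})
\]
for some $c=c(s)>0$. There are only $\exp(O(t^2\log t))$ sets $W$. So, with probability $1-o(1)$, (a) and (b) hold, and every $W$ satisfies $Z_W\le\frac13\sum_{x\text{ light}}\pi_x+t^{63/16}$. Assume this from now on, and fix $W$.

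Two points lie on a single line, so $|W_x\cap W_{x'}|\le m_1$ for $x\neq x'$. Hence any set $X$ of points satisfies $\sum_{x\in X}|W_x|\le d+m_1|X|^2$. If $|X|\le\lceil2dt^{-7/4}\rceil$, this is $d+O(t^{3/2})<2d$. It follows that there are fewer than $\lceil2dt^{-7/4}\rceil$ heavy points, and then that $\sum_{x\text{ heavy}}|W_x|\le2d$.

For a heavy point $x$, let $g(a)=\frac{|\Omega|}{m_2}|\{v\in W_x:\,a_{v,x}=a\}|$. By (b), $g$ takes values in $[0,1]$, and its mean is $|W_x|/m_2\le s^{-2}$. By Lemma \ref{lem:inner}(iii), the number of edges inside $W$ arising at $x$ is at most
\[
    \frac{m_2^2}2\,\Ex[g(a)g(b)A(\Gamma)_{ab}]\le\frac{|W_x|^2}6+s^{-5/2}m_2|W_x|\le\frac{\pi_x}3+\left(\frac{m_1}6+5s^{-1/2}d\right)|W_x|.
\]
Summing over the heavy points and adding $Z_W$, we get $|E_G(W)|\le d^2/6+10s^{-1/2}d^2+o(d^2)$, uniformly in $W$.
\end{proof}

\begin{lemma}\label{lem:spectral}
Let $\Delta=\rho(1-1/N)(n-1)$. With probability at least $1/2-o(1)$, all degrees of $G$ are within $n^{3/5}$ of $\Delta$, and some orthogonal projection $Q$ of rank $d$ satisfies $\langle A(G),Q\rangle\ge(2\rho-o(1))d^2$.
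\end{lemma}
\begin{proof}
Given the choices of a vertex $v$, the other vertices are adjacent to $v$ independently, each with probability $\rho(1-1/N)$. So, by McDiarmid's inequality, the claim on degrees holds with probability $1-o(1)$.

View $\Rea^d$ as a direct sum of $N$ copies of $\Rea^{2s^4}$, one for each point. Let $\Phi_v\in\Rea^d$ have component $\phi_{a_{v,x}}/\sqrt{t+1}$ at each $x\in\ell_v$, and $0$ elsewhere. These are independent unit vectors. By Lemma \ref{lem:inner}(i), $\Ex\Phi_v\Phi_v^T=I/d$. Hence $C=\frac dn\sum_v\Phi_v\Phi_v^T$ satisfies $\Ex\|C-I\|_F^2\le d^2/n$, and $\|C-I\|_F\le d\sqrt{2/n}$ with probability at least $1/2$. Assume that this holds, together with the claim on degrees.

Let $Y$ be the $n\times n$ matrix with entries $\frac dn\Phi_u^T\Phi_v$. Its spectrum consists of the $d$ eigenvalues of $C$ and $n-d$ zeros. Replacing the former by $1$ gives a projection $Q$ of rank $d$ with $\|Y-Q\|_F=\|C-I\|_F$. As $\|A(G)\|_F\le n$, we have $|\langle A(G),Y-Q\rangle|\le d\sqrt{2n}=o(d^2)$. Finally, by Lemma \ref{lem:inner}(ii) and \eqref{eq:params},
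\[
    \langle A(G),Y\rangle=\frac dn\cdot\frac{2|E|}{s^2(t+1)}\sim\frac{\rho\,dn}{s^2t}\sim2\rho d^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
For large $k$, some graph $G$ satisfies the conclusions of both Lemma \ref{lem:sparse} and Lemma \ref{lem:spectral}. Note that $n^{3/5}=o(d)$. Since $I-Q\in\cP_k$, Lemma \ref{lem:fan} gives
\[
    \eps_k(G)\ge|E|-\sum_v\deg(v)Q_{vv}+\langle A(G),Q\rangle\ge|E|-d\Delta+(2\rho-o(1))d^2.
\]
On the other hand, every $k$-set is the complement of a $d$-set $W$, so
\[
    e_k(G)=\max_{|W|=d}\Big(|E|-\sum_{v\in W}\deg(v)+|E_G(W)|\Big)\le|E|-d\Delta+\left(\tfrac16+11s^{-1/2}+o(1)\right)d^2.
\]
Subtracting, and using $2\rho\ge\frac23-\frac2{3s}$ and \eqref{eq:params}, we obtain
\[
    \eps_k(G)-e_k(G)\ge\left(\tfrac12-12s^{-1/2}-o(1)\right)2^{-2/3}k^{4/3}.
\]
The theorem follows by choosing $s$ large in terms of $\eta$.
\end{proof}

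\section{The $M_k$-excess}\label{sec:Mk}

Let $\psi$ be a unit vector indexed by the $k$-subsets of $V$, and let $\sigma$ be a random $k$-set with distribution $(\psi_\sigma^2)$. Let $P$ be the symmetric matrix determined by $\langle M,P\rangle=\psi^TM^{[k]}\psi$ for all symmetric $M$. Explicitly, $p_u=\Pr[u\in\sigma]$, and for $u\ne v$,
\begin{equation}\label{eq:Ppsi}
    P_{uv}=\sum_{\tau\setminus\tau'=\{u\},\ \tau'\setminus\tau=\{v\}}\sign(\tau,\tau')\psi_\tau\psi_{\tau'}.
\end{equation}
Applying Lemma \ref{lem:compound} to $M=xx^T$ shows that $0\le x^TPx\le1$ for every unit vector $x$. So $P\in\cP_k$. Put $r_{uv}=\Pr[u,v\notin\sigma]$. Then $p_u+p_v-\Pr[u,v\in\sigma]-1=-r_{uv}$, and therefore
\begin{equation}\label{eq:energy}
    \psi^TM_k(G)\psi-|E|=\sum_{uv\in E}(-2P_{uv}-r_{uv}).
\end{equation}

To apply Proposition \ref{prop:key}, we need to replace $r_{uv}$ by $q_uq_v$. We do this by conditioning on a few random coordinates of $\sigma$. This technique is known as correlation rounding \cite{BRS,RT}, and was applied to quantum Hamiltonians by Brand\~ao and Harrow \cite{BrH}. We need a version whose error does not depend on $|V|$.

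For $R\subset V$, let $T=\sigma\cap R$. Let $\psi'$ be the random unit vector obtained from $\psi$ by setting $\psi_\tau$ to zero whenever $\tau\cap R\ne T$, and normalizing. Its distribution on $k$-sets is that of $\sigma$ conditioned on $T$. Let $P',q',r'$ be the quantities associated with $\psi'$, and let $\gamma_{uv}=\sqrt{r'_{uv}}-\sqrt{q'_uq'_v}$.

We write $\Ex_\theta$ for the expectation when $R$ contains each vertex with probability $\theta$, independently of the other vertices and of $\sigma$. The two sets in a term of \eqref{eq:Ppsi} have the same intersection with $R$ exactly when $u,v\notin R$. Hence, for $u\neq v$,
\begin{equation}\label{eq:cond}
    \Ex_\theta P'_{uv}=(1-\theta)^2P_{uv},\qquad\Ex_\theta r'_{uv}=r_{uv}.
\end{equation}

\begin{lemma}\label{lem:pin}
For every $0<\delta<1$, there is $\theta\in(0,\delta)$ such that $\Ex_\theta\sum_{u<v}\gamma_{uv}^2\le k/(2\delta)$.
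\end{lemma}
\begin{proof}
Let $h(q)=-q\log q$, with $h(0)=0$, and let $F(R)=\Ex_T\sum_uh(q'_u)$. Since $0\le h(q)\le1-q$ on $[0,1]$, we have $0\le F(R)\le k$.

Fix $R$, $T$ and two vertices $u,v$, and write $q=q'_u$. Revealing whether $v\in\sigma$ turns $q$ into a random variable $Z$ with mean $q$. The inequality $\log x\le x-1$ implies that $z\log(z/q)-z+q\ge(\sqrt z-\sqrt q)^2$. So, if $q>0$,
\[
    h(q)-\Ex h(Z)=\Ex[Z\log(Z/q)-Z+q]\ge\Ex(\sqrt Z-\sqrt q)^2.
\]
The outer inequality is trivial if $q=0$. If $u\ne v$ and $q'_v>0$, then $Z=r'_{uv}/q'_v$ on an event of probability $q'_v$, so the right-hand side is at least $\gamma_{uv}^2$. If $q'_v=0$, then $\gamma_{uv}=0$. Summing over $u$ and averaging over $T$, we get
\[
    F(R)-F(R\cup\{v\})\ge\Ex_T\sum_{u\ne v}\gamma_{uv}^2.
\]
The polynomial $\bar F(\theta)=\Ex_\theta F(R)$ therefore satisfies
\[
    -\frac{d\bar F}{d\theta}=\frac1{1-\theta}\,\Ex_\theta\sum_v\big(F(R)-F(R\cup\{v\})\big)\ge2\,\Ex_\theta\sum_{u<v}\gamma_{uv}^2.
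\]
By the mean value theorem, the left-hand side is at most $k/\delta$ for some $\theta\in(0,\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Mk}]
The lower bound follows from \eqref{eq:lew} and Theorem \ref{thm:lower}. For the upper bound, let $\psi$ be a unit eigenvector of $M_k(G)$ for its largest eigenvalue. Let $\delta=\frac12k^{-1/9}$, take $\theta$ from Lemma \ref{lem:pin}, and put $\alpha=(1-\delta)(1-\theta)^2$. We have
\[
    r'_{uv}=\left(\sqrt{q'_uq'_v}+\gamma_{uv}\right)^2\ge(1-\delta)q'_uq'_v-\gamma_{uv}^2/\delta.
\]
So, by \eqref{eq:energy}, \eqref{eq:cond}, and Proposition \ref{prop:key} applied to $P'\in\cP_k$,
\[
    \teps_k(G)\le\frac1{(1-\theta)^2}\,\Ex_\theta\sum_{uv\in E}\left(-2P'_{uv}-\alpha q'_uq'_v\right)+\frac k{2\delta^2}\le\frac{2^{-5/3}k^{4/3}+\frac32k}{(1-\delta)^5}+\frac k{2\delta^2}.
\]
The right-hand side is $2^{-5/3}k^{4/3}+O(k^{11/9})$.
\end{proof}

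\section{Graphs with a forbidden subgraph}\label{sec:turan}

We first record a weighted form of F\"uredi's stability argument \cite{Furedi}, which builds on Erd\H os' degree majorization. Given a partition of $V$, call a pair of vertices \emph{crossing} if they lie in different parts. Let $E_{\mathrm{in}}$ be the set of non-crossing edges, and $E_{\mathrm{mis}}$ the set of crossing non-edges.

\begin{lemma}\label{lem:furedi}
Let $r\ge1$, let $G=(V,E)$ be $K_{r+1}$-free, and let $p\in[0,1]^V$. Then, $V$ has a partition into possibly empty parts $V_1,\ldots,V_r$ such that $2\sum_{uv\in E_{\mathrm{in}}}p_up_v\le\sum_{uv\in E_{\mathrm{mis}}}p_up_v$.
\end{lemma}
\begin{proof}
We use induction on $r$. The claim is trivial if $r=1$ or $V=\emptyset$. Otherwise, choose a vertex $z$ whose neighborhood $N(z)$ maximizes $p(N(z))$. Let $V_1=V\setminus N(z)$, and partition the $K_r$-free graph induced on $N(z)$ by induction. For $u\in V_1$, the choice of $z$ gives $p(N(u)\cap V_1)\le p(N(z)\setminus N(u))$. Multiply by $p_u$, sum over $u\in V_1$, and add the inequality for $N(z)$.
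\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:turan}]
Let $P$ attain the maximum in \eqref{eq:basic}, and take the partition given by Lemma \ref{lem:furedi}. Write $f_{uv}=p_up_v-2P_{uv}-q_uq_v$. Every pair $u\ne v$ satisfies
\begin{align}
    f_{uv}&\le p_up_v(1-2P_{uv})+w_{uv},\label{eq:t1}\\
    0&\le p_up_v(1-2P_{uv})+w_{uv}-\tfrac58p_up_v,\label{eq:t2}\\
    f_{uv}&\le\tfrac54p_up_v+w_{uv}.\label{eq:t3}
\end{align}
Indeed, all three are clear if $q_uq_v=0$. Otherwise, \eqref{eq:t1} (compare \cite[Lemma 2.2]{YZ}) follows from
\[
    -2(1-p_up_v)P_{uv}-q_uq_v\le\frac{(1-p_up_v)^2P_{uv}^2}{q_uq_v}\le w_{uv},
\]
where we used $(1-p_up_v)^2\le q_u+q_v$. For \eqref{eq:t2}, note that $1/q_u+1/q_v\ge4(p_u+p_v)\ge8p_up_v$, and that $8x^2-2x+3/8\ge0$ for all $x$. Inequality \eqref{eq:t3} is Lemma \ref{lem:eta} with $\eta=1/2$.

Sum \eqref{eq:t1} over the crossing edges, \eqref{eq:t2} over $E_{\mathrm{mis}}$, and \eqref{eq:t3} over $E_{\mathrm{in}}$. By \eqref{eq:w} and Lemma \ref{lem:furedi},
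\[
    \eps_k(G)\le k+\sum_{uv\text{ crossing}}p_up_v-2\sum_{uv\text{ crossing}}p_up_vP_{uv}.
\]
The first sum equals $\frac12(k^2-\sum_ip(V_i)^2)\le(1-1/r)k^2/2$. For the second, let $Q=I-P$, and let $p^{(i)}$ agree with $p$ on $V_i$ and vanish elsewhere. Since $x\mapsto x^TQx$ is convex,
\[
    -2\sum_{uv\text{ crossing}}p_up_vP_{uv}=p^TQp-\sum_{i=1}^r(p^{(i)})^TQp^{(i)}\le\left(1-\frac1r\right)p^TQp\le\left(1-\frac1r\right)k.\qedhere
\]
\end{proof}

Our counterexamples are obtained by attaching leaves.

\begin{lemma}\label{lem:leaves}
Let $F$ be a graph, let $V(F)=U\cup W$ be a partition, and let $|U|\le k\le|V(F)|$. Let $L_W$ be the principal submatrix of $L(F)$ indexed by $W$. Form $F_\ell$ by attaching $\ell\ge 1$ new leaves to each vertex of $U$. Then,
\[
    \eps_k(F_\ell)\ge|U|+|E_F(U)|-|E_F(W)|+\sum_{i=1}^{k-|U|}\lambda_i(L_W)-\frac{2|E(F)|}{\ell+1}.
\]
\end{lemma}
\begin{proof}
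For $u\in U$, let $z_u$ be the normalization of the vector equal to $\ell$ at $u$, to $-1$ at the new leaves of $u$, and to $0$ elsewhere. Then $z_u^TL(F_\ell)z_u=\ell+1+\frac{\ell}{\ell+1}\deg_F(u)$. These vectors, together with eigenvectors of $L_W$ for its $k-|U|$ largest eigenvalues (extended by zeros), form an orthonormal set. Apply Lemma \ref{lem:fan} to the projection onto their span, and use $\sum_{u\in U}\deg_F(u)-|E(F)|=|E_F(U)|-|E_F(W)|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Let $F$ be an $H$-free graph with $k$ vertices and $\ex(k;H)$ edges, and take $U=V(F)$ in Lemma \ref{lem:leaves}. No copy of $H$ can use a leaf, so $F_\ell$ is $H$-free. For large $\ell$, we get $\eps_k(F_\ell)\ge\ex(k;H)+k-\eta$. Finally, an $H$-free graph on $k+1\ge|V(H)|$ vertices is not complete, so it has a vertex of degree at most $k-1$. Deleting this vertex shows that $\ex(k+1;H)\le\ex(k;H)+k-1$.
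\end{proof}

\section{Concluding remarks}\label{sec:concluding}

Theorems \ref{thm:upper}, \ref{thm:sparse} and \ref{thm:turan} also hold for the signless Laplacian. In that case $P_{uv}$ changes sign in \eqref{eq:basic}, and only two steps need attention. In Lemma \ref{lem:linear}, use
\[
    \one_{S_t}^TP\one_{S_{1-t}}\le\tfrac14\|\one_{S_t}+\one_{S_{1-t}}\|^2\le2p(S_t)+\tfrac14|S_{1-t}\setminus S_t|\qquad(t\le1/2).
\]
In the proof of Theorem \ref{thm:turan}, take $Q=P$. We do not claim that $2^{-5/3}$ is optimal for the signless Laplacian.

For the Laplacian, Theorems \ref{thm:upper} and \ref{thm:lower} leave the second-order term open.

\begin{problem}
Is $\sup_G\left(\eps_k(G)-e_k(G)\right)=2^{-5/3}k^{4/3}+O(k)$?
\end{problem}

In view of Proposition \ref{prop:counter}, one may try to repair Lew's conjecture by replacing $\ex(k+1;H)$ with $\ex(k;H)+k$. This also fails, even for cliques. Let $F$ be the join of the complete $6$-partite graph with parts of size two and a path on four vertices. Then $F$ is $K_9$-free. Let $U$ contain one vertex from each of the six parts, and let $k=14$. In the notation of Lemma \ref{lem:leaves}, we have $|E_F(U)|=15$ and $|E_F(W)|=42$.

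The matrix $L_W$ has five orthogonal eigenvectors with eigenvalue $15$ supported off the path, and eigenvectors with eigenvalues $14+\sqrt2$ and $14$ supported on the path. All seven have coordinate sum zero. The vector equal to $-3$ on the path and to $2$ on the rest of $W$ is orthogonal to them, and has Rayleigh quotient $15.6$. So the eight largest eigenvalues of $L_W$ sum to at least $118.6+\sqrt2$, and
\[
    \liminf_{\ell\to\infty}\eps_{14}(F_\ell)\ge97.6+\sqrt2>99=\ex(14;K_9)+14.
\]

\begin{problem}
Is it true that, for every graph $H$, all $H$-free graphs satisfy $\eps_k(G)\le\ex(k;H)+O_H(k)$? For $H=K_{r+1}$, what is the best coefficient of $k$ as $k\to\infty$?
\end{problem}

By Theorem \ref{thm:turan} and Proposition \ref{prop:counter}, this coefficient lies between $1$ and $2-1/r$.

\end{document}
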